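\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\EF}{E_{FB}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stability of Compact Discrete Breathers inside the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact discrete breathers on flat band networks can have frequencies inside a dispersive band, and this resonance has been expected to destroy them. We prove that it need not. For Kerr networks of class $U=1$ with sufficient dispersion, including the cross-stitch lattice in dimension $d\ge3$, we obtain a necessary and sufficient condition for nonlinear stability with radiative relaxation, for all times and all small finite-norm perturbations. Every weak breather satisfies it, resonant or not, and every small solution separates into compact breathers and free radiation. For generic chains of any class $U$ we determine which weak breathers are linearly stable. Besides the known instability within the flat band, the only one is caused by a band edge whose mirror image about the flat band falls into the continuum. The linear stability of the cross-stitch chain is solved for all parameters.
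\end{abstract}

\maketitle

\section*{Introduction}

Flat band networks are realized with photonic waveguides, cold atoms and polariton condensates \cite{review}. Interference confines some of their eigenstates to finitely many sites. The number $U$ of unit cells covered by such a {\it compact localized state} (CLS) is called its class. With a Kerr nonlinearity, a CLS may survive as a time-periodic solution without tails, a {\it compact discrete breather}.

Danieli, Maluckov and Flach \cite{DMF} showed that a CLS continues with unchanged profile exactly when its nonzero amplitudes have equal modulus. Families with changing profile were constructed later \cite{DA}. From perturbation theory and simulations of finite chains, Ref.~\cite{DMF} also proposed a stability rule: a weak breather of class $U=1$ is unstable if its frequency lies in a dispersive band, and stable otherwise. Mainly numerical studies cover the kagome, diamond and pyrochlore lattices \cite{VJ,Zeg,pyro}.

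The strongest general result known to us is due to Shi, Parker, Kevrekidis and Weinstein \cite{SPKW}. They give a sharp orbital stability criterion for symmetric compact breathers when the flat band is the top of the spectrum and the nonlinearity raises the frequency. Their stability proof needs the breather to be a local extremum of the energy at fixed norm. They leave open the other sign of nonlinearity, and ask whether coupling to radiation destabilizes the breathers of a flat band interior to the spectrum. A breather with frequency inside a band is never such an extremum. The asymptotic stability theorems of Refs.~\cite{CT,KPS,Bam,MY} for lattices also concern frequencies outside the bands, while embedded solitons are typically only semistable \cite{YMK}.

Here we treat an arbitrary position of the flat band and both signs of the nonlinearity, on infinite networks. Our main result is a necessary and sufficient condition for a strong form of nonlinear stability in class $U=1$ (Theorem 1). It applies in dimension $d\ge3$ under a dispersion assumption, and it holds for all weak breathers, including those inside the continuum. We also describe the final state of a perturbed gas of such breathers (Theorem 2). In one dimension we classify the linear stability of weak breathers of any class on generic networks (Theorem 3), and of all breathers of the cross-stitch chain (Theorem 4). On infinite chains, both halves of the rule of Ref.~\cite{DMF} turn out to fail.

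Sections \ref{s1} and \ref{s2} introduce the networks, the breathers and a determinant that governs stability. Section \ref{s3} contains the nonlinear results, Sec.~\ref{s4} the linear theory for chains, and Sec.~\ref{s5} the examples. The longer proofs are in the appendices.

\section{Flat Band Networks}\label{s1}

Consider unit cells $n\in\mathbb Z^d$ with $\nu$ sites each. The hopping operator $H$ on $\ell^2=\ell^2(\mathbb Z^d;\mathbb C^\nu)$ is real, symmetric, translation invariant and of finite range. We assume that it has a homogeneous CLS, that is, a finitely supported $\varphi\neq0$ with entries $0,\pm1$ and $H\varphi=\EF\varphi$. The letter $C$ denotes constants that may change from line to line.

In class $U=1$ the translate $\varphi^{(n)}$ of the CLS equals a fixed vector $v\in\{0,\pm1\}^\nu$ in cell $n$ and vanishes elsewhere. We take $\varphi=\varphi^{(0)}$. Every state splits uniquely as
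\begin{equation}
\psi_n=f_nv+p_n,\qquad f_n\in\mathbb C,\quad p_n\perp v. \label{split}
\end{equation}
The sequences $p$ form an $H$-invariant subspace $\ell^2_\perp$. On it we write $(e^{-itH}p)_n=\sum_lK_{n-l}(t)p_l$, with matrices $K_n(t)$ acting on $v^\perp$, and we put $\kappa_n=\int_0^\infty\|K_n(t)\|\,dt$.

\medskip
{\bf Definition 1}: a class $U=1$ network is {\it radiating} if all $\kappa_n$ are finite and, for some $\eta\in(0,1]$,
\begin{equation}
\sup_n\|K_n(t)\|\le \frac{C}{|t|},\qquad \lim_{|n|\to\infty}\kappa_n=0,\qquad \int_0^\infty t^\eta\|K_0(t)\|\,dt<\infty. \label{rad}
\end{equation}

This condition concerns only the linear dispersive bands and does not involve $\EF$. By dominated convergence it holds whenever $\sup_n\|K_n(t)\|\le C|t|^{-a}$ with $a>1$. In Sec.~\ref{s5} we verify it for the cross-stitch lattice in every dimension $d\ge3$.

\section{Nonlinear Flat Band Networks and Their Compact Breathers}\label{s2}

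The nonlinear model is
\begin{equation}
i\dot\psi=H\psi+\gamma|\psi|^2\psi,\qquad \gamma\in\mathbb R\setminus\{0\}, \label{nls}
\end{equation}
with the cubic term taken site by site. It is a smooth differential equation in $\ell^2$ that conserves $\|\psi\|$, so solutions exist for all times. For any class $U$ and any $A>0$ it has the compact breather \cite{DMF}
\begin{equation}
\psi=A\varphi\,e^{-i\Omega t},\qquad \Omega=\EF+g,\qquad g=\gamma A^2. \label{db}
\end{equation}
Let $\Delta(\psi)=\min_\vartheta\|\psi-Ae^{i\vartheta}\varphi\|$ be the distance to its orbit. The breather is {\it orbitally stable} if $\sup_{t\geq0}\Delta(\psi(t))\to0$ as $\Delta(\psi(0))\to0$.

Let $\mathcal F$ be the space of flat band states supported within the support of $\varphi$. Let $W$ be the space of states supported there and orthogonal to $\mathcal F$, and let $Q$ be the orthogonal projector onto $W$. Insert $\psi=(A\varphi+y)e^{-i\Omega t}$ in Eq.~(\ref{nls}) and linearize. On $\mathcal F$ one finds $i\dot y=g(y+\bar y)$, which allows at most linear growth. On $\mathcal F^\perp$,
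\begin{equation}
i\dot y=(H-\Omega)y+gQ(2y+\bar y). \label{lin}
\end{equation}
Thus $(y,\bar y)$ evolves by $e^{-it\mathcal L}$, where
\[
\mathcal L=\sigma_3\,(H-\Omega+gQS),\qquad S=\begin{pmatrix}2&1\\1&2\end{pmatrix},
\]
and $\sigma_j$ are the Pauli matrices. As in Ref.~\cite{SPKW}, we exploit the finite rank of the perturbation. Define
\begin{equation}
G(z)=Q(z-H)^{-1}\big|_W,\qquad
D(\omega)=\det\left[1-g\begin{pmatrix}G(\Omega+\omega)&0\\0&G(\Omega-\omega)\end{pmatrix}S\right]. \label{D}
\end{equation}
The determinant has size $2\dim W$ and satisfies $D(-\omega)=D(\omega)=\overline{D(\bar\omega)}$.

\medskip
{\bf Lemma 1}: the nonreal spectrum of $\mathcal L$ consists of eigenvalues, which are the nonreal zeros of $D$. If there is such a zero, the breather is not orbitally stable.
\medskip

The proof is in Appendix \ref{aA}. We call the breather {\it linearly unstable} if $D$ has a nonreal zero, and {\it linearly stable} otherwise.

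\section{Nonlinear Stability Analysis}\label{s3}

In this section the network is radiating. Then $\mathcal F=\mathbb C\varphi$, and $Q$ can be viewed as a $\nu\times\nu$ matrix acting within a cell. Since the entries of $v$ are $0,\pm1$, the splitting (\ref{split}) turns Eq.~(\ref{nls}) into
\begin{align}
i\dot f_n&=(\EF+\gamma|f_n|^2)f_n+r_n, \label{feq}\\
i\dot p_n&=(Hp)_n+\gamma Q\big(2|f_n|^2p_n+f_n^2\bar p_n\big)+\tilde r_n, \label{peq}
\end{align}
with
\begin{equation}
|r_n|+|\tilde r_n|\le C\big(|f_n||p_n|^2+|p_n|^3\big). \label{rem}
\end{equation}

A general perturbation excites infinitely many oscillators $f_n$. They need not decay, and their frequencies may all lie in the continuum. Two features of Eqs.~(\ref{feq},\ref{peq}) allow us to control them. There is no source for $p$ that depends on $f$ alone, and the moduli $|f_n|$ change only at second order in $p$. It is therefore enough to bound suitable time integrals of $p$.

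\subsection{The stability criterion}

{\bf Definition 2}: the breather is {\it strongly stable} if there are $\varepsilon_0,C>0$ such that every solution with $\varepsilon=\Delta(\psi(0))\le\varepsilon_0$ obeys
\begin{equation}
\sup_{t\ge0}\Delta(\psi(t))^2+\int_0^\infty|p_0(t)|^2dt\le C\varepsilon^2. \label{strong}
\end{equation}

This is orbital stability together with the escape of radiation from the cell of the breather. The perturbation is not assumed to be symmetric or localized.

For $\im z>0$ we have
\begin{equation}
G(z)=-i\int_0^\infty e^{izt}QK_0(t)Q\,dt,\qquad G(\bar z)=\overline{G(z)}. \label{lap}
\end{equation}
Hence $\|G\|\le\kappa_0$, and $D$ extends continuously from the upper half plane to the real axis.

\medskip
{\bf Theorem 1}: on a radiating network, the breather (\ref{db}) is strongly stable {\it if and only if}
\begin{equation}
D(\omega)\ne0\quad\text{for all }\ \im\omega\ge0. \label{crit}
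\end{equation}
In particular it is strongly stable whenever $3|g|\kappa_0<1$, for either sign of $g$ and any position of $\Omega$ relative to the dispersive bands.
\medskip

The last statement follows from $\|S\|=3$ and $\|G\|\le\kappa_0$. Necessity of (\ref{crit}) is proved in Appendix \ref{aC}. Sufficiency is the case $N=1$ of the next theorem.

\subsection{Resolution into breathers and radiation}

{\bf Theorem 2}: on a radiating network, fix $N\ge0$ amplitudes, each of which satisfies (\ref{crit}). There are $L_0,\varepsilon_0,C>0$ with the following property. Place the amplitudes on a set $\Lambda$ of $N$ cells with mutual distances at least $L_0$. Call them $A_n$, $n\in\Lambda$, and set $A_n=0$ elsewhere. Suppose that for some phases $\vartheta_n$
\[
\varepsilon=\Big\|\psi(0)-\sum_{n\in\Lambda}A_ne^{i\vartheta_n}\varphi^{(n)}\Big\|\le\varepsilon_0 .
\]
Then
\begin{equation}
\sum_n\sup_{t\ge0}\big(|f_n(t)|-A_n\big)^2+\sup_{t\ge0}\|p(t)\|^2+\sup_n\int_0^\infty|p_n|^2dt\le C\varepsilon^2. \label{main}
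\end{equation}
Moreover, there are amplitudes $A_n^+\ge0$ with $\|A^+-|f(0)|\|_{\ell^2}\le C\varepsilon^2$, real phases $\theta_n(t)$ and a state $p^+\in\ell^2_\perp$ such that
\begin{equation}
\lim_{t\to\infty}\Big\|\psi(t)-\sum_nA_n^+e^{-i\theta_n(t)}\varphi^{(n)}-e^{-itH}p^+\Big\|=0. \label{res}
\end{equation}
If $A_n^+>0$, then $\dot\theta_n\to\EF+\gamma(A_n^+)^2$.
\medskip

The proof is in Appendix \ref{aB}. No nonresonance condition is imposed among the $N$ frequencies. For $N=0$ the theorem says that {\it every} solution of small norm separates into compact breathers and a free linear wave.

\section{Linear Stability Analysis in One Dimension}\label{s4}

Now let $d=1$ and let $U$ be arbitrary. Label the bands analytically in the wave number, and suppose that only one of them is flat. Let $\Sigma$ be the union of the ranges of the others. We call the right endpoints of the components of $\Sigma$ {\it upper edges}, and the left endpoints {\it lower edges}. The {\it mirror image} of an edge $e$ is $e^*=2\EF-e$. With $P_{FB}$ the projector onto the flat band,
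\begin{equation}
G(z)=\frac{M}{z-\EF}+G_d(z),\qquad M=QP_{FB}\big|_W,\qquad G_d(z)=\int_\Sigma\frac{\rho(E)\,dE}{z-E}. \label{Gdec}
\end{equation}
Here $\rho\ge0$ is the local density of states, a real symmetric matrix. The definition of $W$ gives $0\le M<1$, and $M=0$ in class $U=1$. We call the network {\it generic} if the following hold.

(G1) All critical points of the dispersive bands are nondegenerate, and all critical values are edges. Near an edge we then have $\rho(E)\simeq B_e/(\pi|E-e|^{1/2})$, with a matrix $B_e\ge0$.

(G2) No mirror image is an edge, and $1/3$ is not an eigenvalue of $M$. In particular $\EF$ is not an edge.

(G3) Resonant couplings do not vanish. That is, $\tr[B_e\rho(e^*)]>0$ whenever $B_e\ne0$ and $e^*\in\Sigma$. If $\EF\in\Sigma$, then also $\langle a,\rho(\EF)a\rangle>0$ for every eigenvector $a$ of $M$ with eigenvalue in $(0,1/3)$.

The name is only shorthand for these conditions. Note that (G1) excludes van Hove points interior to $\Sigma$.

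\medskip
{\bf Theorem 3}: on a generic chain, for all sufficiently small $g>0$, the breather is linearly unstable {\it if and only if}

(a) $M$ has an eigenvalue larger than $1/3$, or

(b) some upper edge $e$ has $B_e\ne0$ and $e^*\in\Sigma$.

\noindent For small $g<0$ the same holds with lower edges. The growth rate is of order $|g|$ in case (a), and of order $|g|^3$ if only (b) holds. An edge in (b) with $B_e$ of rank one gives an eigenvalue with
\begin{equation}
\im\omega=4\pi|g|^3\,\tr B_e\ \tr[B_e\rho(e^*)]+O(g^4). \label{rate}
\end{equation}

The proof is in Appendix \ref{aD}. The threshold $1/3$ was found in Ref.~\cite{SPKW} for symmetric breathers above the spectrum. Theorem 3 shows that embedding the flat band in the continuum does not move it, and that (b) is the only further instability. In case (b) the breather binds a mode near $e$. That mode is parametrically coupled to the frequency $e^*$, and it grows if $e^*$ can radiate. Such edge modes and their resonances are known for other solitary waves \cite{KPCP,PSK}. Whether $\Omega$ itself lies in $\Sigma$ does not enter the criterion.

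\section{Exact Results for Specific Networks}\label{s5}

\subsection*{Cross-Stitch Lattice}

On $\mathbb Z^d$ the cross-stitch equations are
\begin{equation}
i\dot a_n=-\sum_{|l-n|=1}(a_l+b_l)-hb_n+\gamma|a_n|^2a_n,
\end{equation}
and the same with $a$ and $b$ exchanged. Here $v=(1,-1)$ and $\EF=h$, and the dispersive band is $-h-4\sum_j\cos q_j$. Therefore $\|K_n(t)\|=\prod_j|J_{n_j}(4t)|$.

Let $d\ge3$. As in Ref.~\cite{KM}, we use the following bounds \cite{Lan,Kra} for $t>0$ and integer $k\ge0$:
\[
|J_k(t)|\le\min(1,t^{-1/3}),\qquad |J_0(t)|\le\sqrt{\frac2{\pi t}},\qquad
|J_k(t)|\le\frac{\sqrt{2/\pi}}{|t^2-k^2+1/4|^{1/4}}\quad(k\ge1).
\]
The first gives the first condition in (\ref{rad}). The second gives the last condition for $\eta<1/2$. The second and third give $\int_0^\infty|J_k|^3dt\le C(1+k)^{-1/2}$. H\"older's inequality, applied to three factors including the one of largest order, then shows that $\kappa_n$ is finite and tends to zero. So the network is radiating, and
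\[
\kappa_0\le\frac14\int_0^\infty\min\Big(1,\big(\tfrac2{\pi t}\big)^{d/2}\Big)dt=\frac d{2\pi(d-2)}.
\]

{\bf Corollary}: for $d\ge3$ and every $h$, all cross-stitch breathers with $|g|<2\pi(d-2)/(3d)$ are strongly stable.
\medskip

This range includes breathers with $|2h+g|<4d$, whose frequency is inside the continuum.

Now let $d=1$, and let $x=2h+g$ be the breather frequency measured from the band center. Define
\begin{equation}
\Pi(\alpha)=(\alpha^2-x^2)\big[(\alpha-g)(\alpha-3g)-x^2\big].
\end{equation}

{\bf Theorem 4}: for any $h$ and $g\neq0$, the breather of the cross-stitch chain is linearly unstable {\it if and only if} $xg>0$ and either
\begin{equation}
g^2<x^2-16<9g^2, \label{window}
\end{equation}
or the quartic equation $\Pi(\alpha)=16x^2$ has a nonreal root. For $xg>0$ the nonreal eigenvalues are the nonreal values of $\pm\alpha\sqrt{(\alpha-g)(\alpha-3g)}/x$ at the roots of this equation.
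\medskip

The proof is in Appendix \ref{aE}. All resonant breathers in the half band $|x|<4$, $xg\le0$ are thus linearly stable, at any amplitude. Finite chains may have additional weak instabilities \cite{MA}. Ref.~\cite{DMF} noted that its instability tongues narrow with increasing length.

The two examples of Ref.~\cite{DMF} can be decided by hand. For $h=g=1$ we have $x=3$ and $\Pi=(9-\alpha^2)[10-(\alpha-2)^2]$. Its local maximum is at most $90<16x^2$, so there is a nonreal root. The breather is unstable, as observed there. For $h=3$, $g=5$, condition (\ref{window}) reads $25<105<225$. This breather was reported as stable, but on the infinite chain it is unstable. The instability does not prevent the excitation from remaining localized, which is what that simulation showed.

\subsection*{Diamond Chain}

A gap does not guarantee stability either. Consider
\begin{align*}
(H\psi)^a_n&=-\tfrac34b_n-c_n-c_{n+1},\qquad (H\psi)^b_n=-\tfrac34a_n-c_n-c_{n+1},\\
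(H\psi)^c_n&=\tfrac54c_n-a_n-b_n-a_{n-1}-b_{n-1}.
\end{align*}
This network has class $U=1$, with $v=(1,-1,0)$ and $\EF=3/4$. Its dispersive bands are $\frac14\pm\sqrt{5+4\cos q}$. Hence $\Sigma=[-\frac{11}4,-\frac34]\cup[\frac54,\frac{13}4]$, and $\EF$ lies in the gap. The mirror images of the four edges are $\frac{17}4,\frac94,\frac14,-\frac74$.

The space $W$ is spanned by $(1,1,0)$. This vector overlaps every dispersive Bloch vector except the one at $E=5/4$, so the network is generic. The mirror images of the upper edges lie in $\Sigma$, and those of the lower edges do not. By Theorem 3 and Lemma 1, the breather is linearly and orbitally unstable for all small $g>0$. It is linearly stable for all small $g<0$.

\subsection*{Saw-tooth}

The class $U=2$ chain of Ref.~\cite{DMF} has $(H\psi)^a_n=-b_n-b_{n+1}$ and $(H\psi)^b_n=-b_n-b_{n-1}-b_{n+1}-a_{n-1}-a_n$. Here $\EF=1$, and the CLS is $a_{-1}=a_0=-b_0=1$. Reflection about the site $b_0$ factorizes $D$. The odd part of $W$ is spanned by $a_0=-a_{-1}$, and on it
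\[
G(z)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{(1-\cos q)(z+1+2\cos q)}{(z-1)(z+2+2\cos q)}=\frac{3-\sqrt{1+4/z}}{2(z-1)}.
\]
The odd factor of $D$ is real on the imaginary axis and tends to $1$ at infinity. For $\Omega>0$ its value at $\omega=0$ is $(1-\mu)(1-3\mu)$, where $\mu=(3-\sqrt{1+4/\Omega})/2<1$. This is negative exactly when $\Omega>9/10$. The breather is therefore unstable for all $g>-1/10$, $g\ne0$. This explains the endpoint of the window $-0.1<g<0$ found numerically in Ref.~\cite{DMF}.

\section{Conclusions}

Resonance of the breather frequency with a dispersive band does not decide the stability of a compact breather on an infinite network. On radiating networks, condition (\ref{crit}) is equivalent to strong stability, and all weak breathers satisfy it. For these networks the question of Ref.~\cite{SPKW} on radiative instability has a negative answer at the nonlinear level. On generic chains, radiation makes a weak breather linearly unstable only through the mirror image of a band edge.

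Two questions remain open. If $D$ has real zeros only, strong stability fails, but orbital stability may or may not hold. In dimensions one and two, and for $U\ge2$, we have not shown that linear stability implies nonlinear stability.

\appendix

\section{Proof of Lemma 1}\label{aA}

Write $\mathcal L=\mathcal L_0+QV$, with $\mathcal L_0=\sigma_3(H-\Omega)$ self-adjoint and $V=g\sigma_3S$. For nonreal $\omega$,
\[
\omega-\mathcal L=(\omega-\mathcal L_0)\big[1-(\omega-\mathcal L_0)^{-1}QV\big].
\]
The bracket is a finite rank perturbation of the identity. Its determinant is $\det(1-T_0V)=D(\omega)$, where
\begin{equation}
T_0(\omega)=Q(\omega-\mathcal L_0)^{-1}Q=\operatorname{diag}\big(G(\Omega+\omega),-G(\Omega-\omega)\big). \label{T0}
\end{equation}
This proves the first statement.

The second follows by a standard argument \cite{GS}. Since $D$ is analytic off the real axis and tends to $1$ at infinity, some zero has the largest imaginary part $\lambda>0$. The generator is bounded, so the linearized flow has norm at most $Ce^{3\lambda t/2}$ by the spectral radius formula. The eigenmode gives a solution $y(t)\perp\varphi$ of Eq.~(\ref{lin}) with $c_0e^{\lambda t}\le\|y(t)\|\le e^{\lambda t}$, where $c_0>0$.

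Let $\psi=(A\varphi+u)e^{-i\Omega t}$ with $u(0)=\varepsilon y(0)$. As long as $\|u(t)\|\le2\varepsilon e^{\lambda t}\le1$, Duhamel's formula gives
\[
\|u(t)-\varepsilon y(t)\|\le C\int_0^te^{3\lambda(t-s)/2}\varepsilon^2e^{2\lambda s}ds\le C\varepsilon^2e^{2\lambda t}.
\]
By continuity this holds until $\varepsilon e^{\lambda t}$ reaches a small constant $\delta$ independent of $\varepsilon$. At that time the component of $\psi$ orthogonal to $\varphi$ has norm at least $c_0\delta-C\delta^2>0$. This bounds $\Delta(\psi)$ from below. \hfill$\square$

\section{Proof of Theorem 2}\label{aB}

We combine Strichartz estimates \cite{SK} with local smoothing in the sense of Kato \cite{Kato}, as is done for ground states in Refs.~\cite{CT,KPS}. The idea of absorbing a drifting frequency in an integrable kernel is due to Beceanu \cite{Bec}. Two published theorems are used.

{\it Christ--Kiselev} \cite{CK}: if an integral operator in time is bounded from $L^a$ to $L^b$, for functions with values in Banach spaces and $a<b$, then its restriction to $s<t$ is also bounded.

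{\it Paley--Wiener} \cite{GLS}: let $k\in L^1(0,\infty)$ be matrix valued, with $\det[1-\int_0^\infty e^{i\omega t}k(t)dt]\ne0$ for $\im\omega\ge0$. Then the Volterra equation $\xi=F+k*\xi$ has the unique solution $\xi=F+k'*F$, with $k'\in L^1(0,\infty)$.

\subsection{Linear estimates}

On a time interval $[0,T]$ set
\[
\|p\|_X=\|p\|_{L^\infty_t\ell^2}+\|p\|_{L^4_t\ell^4}+\sup_n\|p_n\|_{L^2_t}.
\]
We claim that solutions of $i\dot p=Hp+F+F'$ in $\ell^2_\perp$ satisfy, uniformly in $T$,
\begin{equation}
\|p\|_X\le C\Big(\|p(0)\|+\sum_n\|F_n\|_{L^2_t}+\|F'\|_{L^{4/3}_t\ell^{4/3}}\Big). \label{est}
\end{equation}

Let $\mathcal U_np=(e^{-itH}p)_n$ and $\mathcal Up=e^{-itH}p$. The operator $\mathcal U_n\mathcal U_n^*$ is convolution with $K_0\in L^1(\mathbb R)$. So $\mathcal U_n:\ell^2_\perp\to L^2_t$ is bounded uniformly in $n$. Interpolating (\ref{rad}) with unitarity gives $\|e^{-itH}p\|_{\ell^4}\le C|t|^{-1/2}\|p\|_{\ell^{4/3}}$. By the Hardy--Littlewood--Sobolev inequality, $\mathcal U\mathcal U^*$ and its retarded part map $L^{4/3}_t\ell^{4/3}$ to $L^4_t\ell^4$. So $\mathcal U:\ell^2_\perp\to L^4_t\ell^4$ is bounded. This controls the free evolution and the $L^4_t\ell^4$ norm of the Duhamel term of $F'$. The adjoints $\mathcal U_n^*$ and $\mathcal U^*$ control both Duhamel terms in $L^\infty_t\ell^2$.

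By Young's inequality, a source $F_l$ in one cell contributes at most $\kappa_{n-l}\|F_l\|_{L^2}$ to $\|p_n\|_{L^2}$, and $\sup_n\kappa_n<\infty$. The two remaining estimates concern the retarded parts of $\mathcal U\mathcal U_l^*$ and $\mathcal U_n\mathcal U^*$. They follow from the Christ--Kiselev theorem, since $2<4$ and $4/3<2$. Summing over $l$ proves (\ref{est}).

\subsection{The flat band oscillators}

Write $X=\|p\|_X$, and assume $\varepsilon\le\delta$ and $X\le\delta$ for a small $\delta$ to be fixed. Constants below do not depend on $T$, $\delta$ or the positions of the cells in $\Lambda$.

Let $w_n=\int_0^T|r_n|dt$. By Eq.~(\ref{feq}), $w_n$ bounds the total variation of $|f_n|$. From (\ref{rem}) and $\int|p_n|^3\le\|p_n\|_{L^2}\|p_n\|_{L^4}^2$ we get
\[
w_n\le CX^2\big(|f_n(0)|+w_n\big)+CX\|p_n\|^2_{L^4}.
\]
Absorb $CX^2w_n$ on the left and take the $\ell^2$ norm. This gives
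\begin{equation}
\|w\|_{\ell^2}\le CX^2,\qquad \sum_n\sup_{t\le T}\big(|f_n|-A_n\big)^2\le C(\varepsilon+X^2)^2. \label{var}
\end{equation}
In particular $|f_n|\ge A_n/2$ for $n\in\Lambda$. There we write $f_n=|f_n|e^{-i\theta_n}$, and
\begin{equation}
\dot\theta_n=\EF+\gamma|f_n|^2+\re(r_n/f_n). \label{theta}
\end{equation}
With $g_n=\gamma A_n^2$ and $\Omega_n=\EF+g_n$, it follows that
\begin{equation}
\big|\gamma|f_n|^2-g_n\big|+|\dot\theta_n-\Omega_n|\le C\delta\qquad(n\in\Lambda). \label{drift}
\end{equation}

\subsection{The radiation}

For $n\in\Lambda$ put $\xi_n=e^{i\theta_n}Qp_n$. Duhamel's formula for Eq.~(\ref{peq}) reads
\begin{equation}
p_n(t)=u_n(t)-i\gamma\sum_{l\in\Lambda}\int_0^tK_{n-l}(t-s)\big[|f_l|^2e^{-i\theta_l}(2\xi_l+\bar\xi_l)\big](s)\,ds, \label{duh}
\end{equation}
where $u$ collects the free evolution and all other sources.

In a cell of $\Lambda$ the other source is $\tilde r_n=O(|p_n|^2)$, with $L^2$ norm at most $CX^2$. Outside $\Lambda$ the source is bounded by $C|f_n|^2|p_n|+C|p_n|^3$, and we split it into two parts with these bounds. By (\ref{var}), the $L^2$ norms of the first parts sum to at most $C\delta^2X$. The second part has $L^{4/3}_t\ell^{4/3}$ norm at most $CX^3$. Hence (\ref{est}) gives
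\begin{equation}
\|u\|_X\le C(\varepsilon+\delta X),\qquad X\le\|u\|_X+CY,\qquad Y=\sum_{n\in\Lambda}\|\xi_n\|_{L^2}. \label{uY}
\end{equation}

To bound $Y$, apply $e^{i\theta_n(t)}Q$ to Eq.~(\ref{duh}) at $n\in\Lambda$, and write the result as
\begin{equation}
\xi_n(t)=e^{i\theta_n}Qu_n-ig_n\int_0^te^{i\Omega_n(t-s)}QK_0(t-s)Q\,(2\xi_n+\bar\xi_n)(s)\,ds+\mathcal E_n(t). \label{volt}
\end{equation}
The error $\mathcal E_n$ contains the terms $l\ne n$. It also contains the effect of replacing $\gamma|f_n(s)|^2e^{i\theta_n(t)-i\theta_n(s)}$ by $g_ne^{i\Omega_n(t-s)}$. By (\ref{drift}) these factors differ by at most $C\min\{1,\delta(1+t-s)\}$. Young's inequality and (\ref{rad}) give
\[
\|\mathcal E_n\|_{L^2}\le C\Big(\delta^\eta+\sup_{|l|\ge L_0}\kappa_l\Big)Y.
\]

Equation (\ref{volt}) and its complex conjugate form a Volterra system for $(\xi_n,\bar\xi_n)$ with an integrable kernel. By (\ref{lap}), its Paley--Wiener determinant is exactly $D(\omega)$ for the amplitude $A_n$. Condition (\ref{crit}) therefore yields
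\[
\|\xi_n\|_{L^2}\le C\big(\|u\|_X+\|\mathcal E_n\|_{L^2}\big).
\]
Sum over $n\in\Lambda$, and take $\delta$ small and $L_0$ large. Then $Y\le C\|u\|_X$, and (\ref{uY}) gives $X\le C(\varepsilon+\delta X)$. Decreasing $\delta$ if necessary, we obtain $X\le C_1\varepsilon$ with $C_1\ge1$.

Now take $\varepsilon_0=\delta/(2C_1)$. The norm $X$ is continuous in $T$ and is at most $\varepsilon$ at $T=0$. We have shown that $X\le\delta$ implies $X\le\delta/2$. Hence $X\le C_1\varepsilon$ for all $T$. Together with (\ref{var}) this proves (\ref{main}).

\subsection{The limit $t\to\infty$}

Estimate (\ref{var}) now holds with $T=\infty$. So each $|f_n(t)|$ has a limit $A_n^+$, and $\big||f_n(t)|-A_n^+\big|\le w_n$ for all $t\geq0$. By dominated convergence $|f(t)|\to A^+$ in $\ell^2$, and $\|A^+-|f(0)|\|\le C\varepsilon^2$.

The full source in Eq.~(\ref{peq}) has the form $F+F'$, with the norms in (\ref{est}) finite on $[0,\infty)$. The same norms on $[t,\infty)$ tend to zero. The bounds on $\mathcal U_n^*$ and $\mathcal U^*$ then show that $e^{itH}p(t)$ converges in $\ell^2$ to some $p^+$. Taking $\theta_n=-\arg f_n$, with any value where $f_n=0$, gives (\ref{res}).

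Finally, $p_n\in L^2(0,\infty)$ has a bounded derivative, so $p_n\to0$ and $r_n\to0$. If $A_n^+>0$, Eq.~(\ref{theta}) holds for large $t$ and gives the limit of $\dot\theta_n$. \hfill$\square$

\section{Necessity in Theorem 1}\label{aC}

Assume (\ref{strong}), and apply it to $\psi(0)=A\varphi+\varepsilon y(0)$ with $y(0)\in\ell^2_\perp$. Let $\varepsilon\to0$ on a finite time interval, and then let the interval grow. This gives $\int_0^\infty\|Qy\|^2dt\le C\|y(0)\|^2$ for the solution of Eq.~(\ref{lin}).

Restrict $\mathcal L$ to the invariant space $\ell^2_\perp\oplus\ell^2_\perp$, which contains $W\oplus W$. Each of its vectors has the form $Z=(y,\bar y)+i(y',\bar y')$. Therefore
\begin{equation}
\int_0^\infty\|Qe^{-it\mathcal L}Z\|^2dt\le C\|Z\|^2. \label{smooth}
\end{equation}
An eigenvector with a nonreal eigenvalue has $QZ\ne0$, since $\mathcal L_0$ is self-adjoint. So (\ref{smooth}) excludes zeros of $D$ with $\im\omega>0$.

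The resolvent of $\mathcal L$ is then the Laplace transform of the flow throughout the upper half plane. By the Cauchy--Schwarz inequality,
\[
\|Q(\omega-\mathcal L)^{-1}\|\le C(\im\omega)^{-1/2}.
\]
Since $\mathcal L^*=\sigma_3\mathcal L\sigma_3$ and $\sigma_1\mathcal L\sigma_1=-\mathcal L$, we have $\|(\omega-\mathcal L)^{-1}Q\|=\|Q(-\bar\omega-\mathcal L)^{-1}\|$, which obeys the same bound. Hence $T(\omega)=Q(\omega-\mathcal L)^{-1}Q$ satisfies
\[
\|T'(\omega)\|=\|Q(\omega-\mathcal L)^{-2}Q\|\le C/\im\omega.
\]
Integrating, $T(\omega_0+i\tau)=O(|\log\tau|)$ for real $\omega_0$ as $\tau\downarrow0$.

With $T_0$ from (\ref{T0}), the resolvent identity gives $(1-T_0V)(1+TV)=1$. Thus $1/D=\det(1+TV)$ grows at most like a power of $|\log\tau|$. On the other hand, (\ref{rad}) and (\ref{lap}) give $|D(\omega_0+i\tau)-D(\omega_0)|\le C\tau^\eta$. So $D(\omega_0)=0$ is impossible. \hfill$\square$

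\section{Proof of Theorem 3}\label{aD}

Complex conjugation of $\psi$ replaces $(H,\gamma)$ by $(-H,-\gamma)$, so we may take $g>0$.

By (G1), $\rho$ is analytic in the interior of $\Sigma$. Hence $G_d$ continues analytically from either side through every real point that is not an edge, and $\im G_d(E\mp i0)=\pm\pi\rho(E)$. At an upper edge the analytic Morse lemma gives $\rho(e-t)=t^{-1/2}\chi(t)$, with $\chi$ analytic and $\pi\chi(0)=B_e$. Subtracting $\chi(-\zeta^2)$ from $\chi(t)$ in the integral near the edge gives
\begin{equation}
G(e+\zeta^2)=B_e/\zeta+R(\zeta),\qquad \re\zeta>0. \label{edge}
\end{equation}
Here $R$ is analytic near $0$, and real symmetric for real $\zeta$. At a lower edge, $G(e-\zeta^2)=-B_e/\zeta+R(\zeta)$.

Outside fixed small neighborhoods of $\EF$ and of the edges, $G$ is bounded. For small $g$, a zero of $D$ with $\im\omega>0$ must therefore have $\Omega+\omega$ or $\Omega-\omega$ in one of these neighborhoods. By the symmetry $\omega\to-\bar\omega$ we may assume that it is $\Omega+\omega$.

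\subsection{Zeros near the flat band}

Put $\omega=g\lambda$. Then $gG(\Omega\pm\omega)=M/(1\pm\lambda)+O(g)$, so zeros have bounded $\lambda$. As $g\to0$,
\[
D(g\lambda)\to\prod_\mu\frac{\lambda^2-(1-\mu)(1-3\mu)}{\lambda^2-1}
\]
locally uniformly in $\im\lambda>0$, where $\mu$ runs over the eigenvalues of $M$. If some $\mu>1/3$, Hurwitz's theorem gives a zero with $\im\omega\simeq g\sqrt{(1-\mu)(3\mu-1)}$.

Now let all $\mu<1/3$, and suppose that there are zeros with $\im\lambda>0$ along a sequence $g\to0$. Each has a unit null vector $(a,b)\in W\oplus W$:
\begin{equation}
a=gG(\Omega+\omega)u,\qquad b=gG(\Omega-\omega)w,\qquad u=2a+b,\qquad w=a+2b. \label{null}
\end{equation}
Pass to a subsequence with $(\lambda,a,b)\to(\lambda_0,a_0,b_0)$. The components of $a$ and $b$ in $\ker M$ are $O(g)$, so $a_0$ and $b_0$ lie in the range of $M$. They satisfy
\[
(1+\lambda_0)a_0=M(2a_0+b_0),\qquad (1-\lambda_0)b_0=M(a_0+2b_0).
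\]
It follows that $\lambda_0^2=(1-\mu)(1-3\mu)\in(0,1)$ for an eigenvalue $\mu\in(0,1/3)$. This function of $\mu$ is strictly monotone on that interval. So $a_0$ is an eigenvector for $\mu$, and $b_0=ca_0$ with $c$ real. Moreover $c^2\ne1$, because $c=\pm1$ would force $\lambda_0=0$.

The definitions of $u$ and $w$ give $\im\langle u,a\rangle+\im\langle w,b\rangle=0$. Write $N(z)=-\im G_d(z)$ and insert (\ref{null}) and (\ref{Gdec}). We obtain the exact balance
\begin{equation}
\frac{\im\omega}{g^2}\left[\frac{\langle u,Mu\rangle}{|1+\lambda|^2}-\frac{\langle w,Mw\rangle}{|1-\lambda|^2}\right]
+\Big[\langle u,N(\Omega+\omega)u\rangle-\langle w,N(\Omega-\bar\omega)w\rangle\Big]=0. \label{bal}
\end{equation}
The first bracket tends to $(1-c^2)|a_0|^2/\mu\ne0$. If $\EF\notin\Sigma$, the second bracket is $O(\im\omega)$ and cannot cancel the first term. If $\EF\in\Sigma$, the second bracket tends to
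\[
\pi\big[(2+c)^2-(1+2c)^2\big]\langle a_0,\rho(\EF)a_0\rangle=3\pi(1-c^2)\langle a_0,\rho(\EF)a_0\rangle.
\]
By (G3) this is nonzero and has the same sign as the first bracket. Both cases contradict (\ref{bal}). So for small $g$ there is no such zero.

\subsection{Zeros near an edge}

Let $\Omega+\omega=e+\zeta^2$ at an upper edge. Unstable eigenvalues correspond to $\re\zeta>0$ and $\im\zeta>0$. By (G2), the function $G_-=G(2\Omega-e-\zeta^2)$, continued from the lower half plane, is analytic and bounded in a fixed disc around $\zeta=0$. Taking a Schur complement,
\[
D=\det(1-2gG_-)\det\big[1-G(e+\zeta^2)V_1\big],\qquad V_1=2g+g^2(1-2gG_-)^{-1}G_-.
\]
If $B_e=0$ there is no zero for small $g$. Otherwise write $B_e=ZZ^T$, with $Z$ real and of full column rank $k$. By (\ref{edge}), $D=0$ is equivalent to $\det[\zeta-\Phi(\zeta)]=0$, where
\begin{equation}
\Phi=Z^TV_1(1-RV_1)^{-1}Z=2gZ^TZ+g^2Z^T(G_-+4R)Z+O(g^3). \label{Phi}
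\end{equation}
Cauchy's estimate gives $\Phi'=O(g^2)$ in a smaller disc. By Rouch\'e's theorem there are exactly $k$ roots $\zeta_j$. Each lies within $O(g^2)$ of an eigenvalue of $2gZ^TZ>0$. So $\re\zeta_j$ is positive and of order $g$, and $\im\zeta_j=O(g^2)$. At a lower edge the equation is $\det(\zeta+\Phi)=0$. Its roots have $\re\zeta<0$ and give no eigenvalue.

If $e^*\notin\Sigma$, then $\Phi$ is real symmetric for real $\zeta$. A unit null vector $y$ at a root gives $|\im\zeta|=|\im\langle y,\Phi(\zeta)y\rangle|\le Cg^2|\im\zeta|$. So all roots are real, and none is unstable.

If $e^*\in\Sigma$, the argument principle and (\ref{Phi}) give
\[
\sum_j\zeta_j=\sum_{l\ge1}\operatorname*{Res}_{\zeta=0}\frac{\tr\Phi^l}{l\,\zeta^l}=\tr\Phi(0)+O(g^3),\qquad
\sum_j\im\zeta_j=\pi g^2\tr[B_e\rho(e^*)]+O(g^3).
\]
By (G3), some root has a positive imaginary part of order $g^2$. Then $\im\omega=2\re\zeta\,\im\zeta$ is positive and of order $g^3$. For $k=1$ we have $\re\zeta=2g\tr B_e+O(g^2)$, which gives (\ref{rate}). \hfill$\square$

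\section{Proof of Theorem 4}\label{aE}

Here $G(z)=1/s(z+h)$, where $s(z)=\sqrt{z^2-16}$ is cut along $[-4,4]$ and $s(z)\simeq z$ at infinity. With $s_\pm=s(x\pm\omega)$, the equation $D=0$ becomes
\begin{equation}
(s_+-2g)(s_--2g)=g^2. \label{cs}
\end{equation}
Since $s$ is odd, this equation is invariant under $(x,g)\to(-x,-g)$. We take $g>0$.

For nonreal $z$, the real and imaginary parts of $s(z)$ have the signs of those of $z$. Eliminating $\re s$ from $s^2=z^2-16$ shows that $\tau=|\im s(z)|$ satisfies
\[
\big[1-(\im z)^2/\tau^2\big]\big[\tau^2+(\re z)^2\big]=16.
\]
Hence $\tau$ decreases as $|\re z|$ grows at fixed $|\im z|$.

{\it Stability for $x\le0$.} Suppose that (\ref{cs}) has a nonreal solution. By symmetry we may take $\im\omega>0$ and $\re\omega\ge0$. Then $\re s_-\le0$, so $|s_--2g|\ge2g$, and (\ref{cs}) gives $|\im s_+|\le|\im s_-|/4$. But $|\re(x+\omega)|\le|\re(x-\omega)|$ implies $|\im s_+|\ge|\im s_-|>0$. This contradiction proves stability whenever $xg\le0$.

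{\it Reduction to the quartic for $x>0$.} Given a nonreal solution $\omega$, write $s_\pm=\alpha\pm\beta$. Equation (\ref{cs}) and the relations $s_\pm^2=(x\pm\omega)^2-16$ are equivalent to
\begin{equation}
\beta^2=(\alpha-g)(\alpha-3g),\qquad \alpha\beta=x\omega,\qquad \alpha^2+\beta^2=x^2+\omega^2-16. \label{ab}
\end{equation}
Given the first two relations, the third is equivalent to $\Pi(\alpha)=16x^2$. Since $\omega$ is nonreal, $\alpha$ is nonreal or lies in $(g,3g)$.

Conversely, take such a root $\alpha$. Define $\beta$ and $\omega$ by (\ref{ab}), and set $t_\pm=\alpha\pm\beta$. Then
\[
t_\pm^2=(x\pm\omega)^2-16,\qquad (t_+-2g)(t_--2g)=g^2.
\]
We first show that $\omega$ is nonreal. This is clear for $\alpha\in(g,3g)$. If $\alpha$ were nonreal and $\omega$ real, each $t_\pm$ would be real or imaginary, and not both real. The product equation would make both imaginary. Its left side would then have modulus at least $4g^2$, which is impossible.

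Next, $t_\pm$ equals $s(x\pm\omega)$ up to a sign. By the product equation, $\im t_+$ and $\im t_-$ have opposite signs, and so do $\im s(x+\omega)$ and $\im s(x-\omega)$. The two signs therefore agree. If both were minus, $\omega$ would solve (\ref{cs}) with parameters $(x,-g)$, which we have excluded. So $\omega$ solves (\ref{cs}).

{\it Roots in $(g,3g)$.} Let $r=\sqrt{g^2+x^2}$. The smallest zero of $\Pi$ is $-x$, the largest is $2g+r>3g$, and the other two are $x$ and $2g-r<g$. Thus $\Pi$ has two negative local minima with one local maximum between them, and the first minimum lies to the left of $g$.

Since $\Pi'(g)=-2g^3<0$, the point $g$ lies between the maximum and the second minimum. On $[g,3g]$, the function $\Pi$ therefore decreases as long as it is positive, and it cannot become positive again. So $\Pi=16x^2$ has a root in $(g,3g)$ exactly when
\[
x^2(x^2-9g^2)=\Pi(3g)<16x^2<\Pi(g)=x^2(x^2-g^2).
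\]
This is condition (\ref{window}). \hfill$\square$

\end{document}
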